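\documentclass[12pt]{article}

\usepackage{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newenvironment{Proof}
{\begin{trivlist}\item[]{{\sc Proof.}}}{\hfill{$\square$}\end{trivlist}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\wtb}{\operatorname{wt}_{b}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\RGV}{R_{\mathrm{GV}}}

\begin{document}

\title{Linear codes beyond the Gilbert--Varshamov bound for $b$-symbol read channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
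\maketitle

\noindent
\textbf{Abstract} The Gilbert--Varshamov bound gives the asymptotic rate of random linear codes in the
$b$-symbol metric. We show that over every finite field, including $\F_2$, there are values of $b$ for which
linear codes exceed this bound by a factor exponential in the length. This holds in the symbol-pair metric
for every prime power $q\ge 13$, for binary codes and every even $b\ge 18$, and for all but finitely many
pairs $(q,b)$ with $b\ge2$ in which $b$ is even or $q$ is not a prime. For large $q$ the improvement covers
almost the whole range of relative distances. We also estimate its size.

\section{Introduction}
A $b$-symbol read channel outputs all windows of $b$ consecutive symbols of a stored word, and the distance
between two words is the number of windows in which they differ. The model is due to Cassuto and Blaum
\cite{CB} for $b=2$ and to Yaakobi, Bruck, and Siegel \cite{YBS} in general. The basic problem is to find the
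parameters of optimal codes. For small minimum distances many codes meet a Singleton type bound
\cite{Chee,DZG}. If the dimension is fixed and the minimum distance is large, then Kurz \cite{Kurz} has shown
that a Griesmer type bound gives the exact answer for linear codes.

Here we study the range in between, where both the dimension and the minimum distance are proportional to the
length. The benchmark in this range is the Gilbert--Varshamov (GV) bound, worked out by Cassuto and Litsyn
\cite{CL} for $b=2$, see \cite{SF} for general $b$. For list decoding in the symbol-pair metric it is the exact
limit, by a result of Liu, Xing, and Yuan \cite{LXY}. To our knowledge no better asymptotic rate for a given
relative minimum distance was known for any $q$ and any $b\ge2$. In the Hamming metric Tsfasman,
Vl\u{a}du\c{t}, and Zink \cite{TVZ} exceeded the GV bound for all squares $q\ge49$. For binary codes in the
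Hamming metric the known improvements, such as \cite{JV,YZ}, do not change the asymptotic rate.

We prove that the GV bound for the $b$-symbol metric is not tight. For $b=2$ this holds for all prime powers
$q\ge13$, prime fields included, and for $q=2$ it holds for all even $b\ge18$. Simply expanding the codes of
\cite{TVZ} over a subfield does not give this, because the windows overlap, see Remark~\ref{rem_naive}.
Instead we evaluate functions at places of degree $b$ and write each value in a random basis. In such a code
no word is much more likely than in a random linear code. On the other hand, a non-zero function cannot have
more zeros than poles. If the genus is small enough, this excludes all but an exponentially small fraction of
the ball that determines the GV bound. For large $q^b$ and curves attaining the Drinfeld--Vl\u{a}du\c{t} bound,
the condition on the genus turns into the inequality $\sqrt q-1/\sqrt q>\ln q$, which is true for every $q>1$.

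The ingredients of the random code are known. Places of higher degree were used by Xing, Niederreiter, and Lam
\cite{XNL}. Thommesen \cite{Th} showed that random inner maps allow concatenated codes to meet the binary GV
bound, see also \cite{MK} for algebraic geometry outer codes. Averaging over divisor classes goes back to
Vl\u{a}du\c{t} \cite{Vl}, see also Xing \cite{Xing}, and our Proposition~\ref{prop_bound} is a $b$-symbol
counterpart of the bound in \cite{Vl}. The curves come from \cite{BBGS,GS,HST}.

Section~\ref{sec_preliminaries} expresses the GV bound by a transfer matrix and provides the function fields.
Section~\ref{sec_main} contains the construction and ends with the main result, Theorem~\ref{thm_main}. In
Section~\ref{sec_size} we estimate by how much, and for which relative distances, the GV bound is exceeded.
Section~\ref{sec_conclusion} lists what remains open.

\section{Preliminaries}
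\label{sec_preliminaries}
Throughout, $q$ is a prime power, $b\ge2$ is an integer, and $Q:=q^b$. For $n\ge b$ and
$c=(c_0,\dots,c_{n-1})\in\F_q^n$ the \emph{windows} of $c$ are the $n$ tuples $(c_i,\dots,c_{i+b-1})$, with
indices modulo $n$. Let $Z(c)$ be the number of zero windows. The \emph{$b$-weight} of $c$ is
$\wtb(c):=n-Z(c)$. An \emph{$[n,k,\ge d]_q^b$ code} is a $k$-dimensional subspace of $\F_q^n$ whose non-zero
elements have $b$-weight at least $d$. We are interested in
\[
  \alpha_q^b(\delta):=\limsup_{n\to\infty}\frac1n\max\left\{k\,:\,\text{an $[n,k,\ge\delta n]_q^b$ code exists}\right\}
\]
for $0<\delta<1-1/Q$. The Singleton type bound and the GV bound state
\begin{equation}
  \label{eq_gv_def}
  1-\delta\ \ge\ \alpha_q^b(\delta)\ \ge\
  \RGV(\delta):=1-\lim_{n\to\infty}\frac1n\log_q\left|\left\{c\in\F_q^n\,:\,\wtb(c)\le\delta n\right\}\right|.
\end{equation}
We suppress $q$ and $b$ in the notation $\RGV$. The limit is computed in Lemma~\ref{lemma_gv}.

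If $n=bN$, then the $N$ windows starting at a multiple of $b$ are called the \emph{blocks} of $c$, and $S(c)$
denotes the number of zero blocks. We count zero windows and zero blocks by the standard transfer matrix
method. For $z>0$ let $T(z)$ be the $b\times b$ matrix, indexed by $0,\dots,b-1$, whose non-zero entries are
\[
  T_{j,0}=q-1\ \ (0\le j\le b-1),\qquad T_{j,j+1}=1\ \ (0\le j\le b-2),\qquad T_{b-1,b-1}=z.
\]
For $w>0$ the matrix $M(z,w):=T(z)^{b-1}\,T(zw)$ has only positive entries. So its spectral radius is a simple
eigenvalue and depends analytically on $(z,w)$. We denote it by $\Lambda(z,w)^b$, where $\Lambda(z,w)>0$. Then
$\lambda(z):=\Lambda(z,1)$ is the Perron eigenvalue of $T(z)$, and we set $\sigma(z):=z\lambda'(z)/\lambda(z)$.

\begin{Lemma}
  \label{lemma_trace}
  For $n\ge b$ we have $\sum_{c\in\F_q^n}z^{Z(c)}=\tr T(z)^n$, and for $n=bN$ we have
  \begin{equation}
    \label{eq_trace}
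    \sum_{c\in\F_q^n}z^{Z(c)}w^{S(c)}=\tr M(z,w)^N\le b\,\Lambda(z,w)^n.
  \end{equation}
  Moreover,
  \begin{equation}
    \label{eq_derivative}
    \frac{\partial\ln\Lambda}{\partial w}(z,1)=\frac{\sigma(z)}{b}.
  \end{equation}
\end{Lemma}
\begin{Proof}
  Consider the automaton with states $0,\dots,b-1$ in which a non-zero symbol leads to state $0$ and the zero
  symbol leads from state $j$ to state $\min\{j+1,b-1\}$. The state reached after reading $c$ does not depend
  on the initial state. Hence every $c$ labels exactly one closed walk. This walk uses the loop at $b-1$ when
  reading $c_i$ iff the window ending at $c_i$ is zero. That window is a block iff $i\equiv b-1\pmod b$. This
  gives both trace formulas.

  Let $u$ and $v$ be left and right Perron vectors of $T(z)$ with $uv=1$. They are also Perron vectors of
  $M(z,1)$. So the derivative of $\Lambda^b$ with respect to $w$ at $w=1$ equals
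  $u\,T(z)^{b-1}zT'(z)\,v=\lambda(z)^{b-1}z\lambda'(z)$, which gives (\ref{eq_derivative}).
\end{Proof}

\begin{Lemma}
  \label{lemma_recursion}
  Let $z_0=\dots=z_{b-2}=z$, $z_{b-1}=zw$, and $\Lambda=\Lambda(z,w)$. There are positive numbers
  $\lambda_i$ and $v_i$, with indices modulo $b$, such that
  \begin{equation}
    \label{eq_recursion}
    \prod_{i=0}^{b-1}\lambda_i=\Lambda^b,\qquad \lambda_i=q+(z_i-1)v_i,\qquad
    v_{i+1}=\frac{q-1}{\Lambda^b}+\frac{z_iv_i}{\lambda_i}.
  \end{equation}
  For $z>1$ the number $\lambda=\lambda(z)$ satisfies $\max\{q,z\}<\lambda\le q+z-1$ and
  \begin{equation}
    \label{eq_char}
    \lambda^{b-1}(\lambda-q)(\lambda-z)=(q-1)(z-1).
  \end{equation}
\end{Lemma}
\begin{Proof}
  Let $u^{(0)}$ be the left Perron vector of $M(z,w)$ with coordinate sum $1$. Define $\lambda_i$ and vectors
  $u^{(i+1)}$ with coordinate sum $1$ by $u^{(i)}T(z_i)=\lambda_iu^{(i+1)}$. Then $u^{(b)}=u^{(0)}$ and the
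  product of the $\lambda_i$ is $\Lambda^b$. Set $v_i:=u^{(i)}_{b-1}$. All row sums of $T(z_i)$ equal $q$,
  except for the last one, which is $q+z_i-1$. This gives the formula for $\lambda_i$. From the columns
  $0,\dots,b-2$ we obtain
  \[
    u^{(i)}_{b-2}=\frac{q-1}{\lambda_{i-1}\cdots\lambda_{i-b+1}}=\frac{(q-1)\lambda_i}{\Lambda^b},
  \]
  and the last column gives $\lambda_iv_{i+1}=u^{(i)}_{b-2}+z_iv_i$. This proves (\ref{eq_recursion}).

  For $w=1$ all $u^{(i)}$ coincide. So $\lambda-q=(z-1)v_0$ and $(\lambda-z)v_0=(q-1)\lambda^{1-b}$ with
  $0<v_0\le1$, and the remaining statements follow.
\end{Proof}

\begin{Lemma}
  \label{lemma_gv}
  The function $\sigma$ is an increasing bijection from $(1,\infty)$ to $(1/Q,1)$. For all $z\ge1$ we have
  \begin{equation}
    \label{eq_gv}
    \RGV(\delta)\ge 1+(1-\delta)\log_qz-\log_q\lambda(z),
  \end{equation}
  with equality for the number $z=z_\delta$ defined by $\sigma(z_\delta)=1-\delta$.
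\end{Lemma}
\begin{Proof}
  By Lemma~\ref{lemma_trace} the analytic function $x\mapsto\ln\lambda(e^x)$ is a limit of convex functions,
  hence convex. Its derivative is $\sigma(e^x)$. We have $\lambda(1)=q$, so that (\ref{eq_char}) gives
  $\sigma(1)=1/Q$. Convexity and $z<\lambda(z)\le q+z-1$ give $\sigma(z)\to1$ for $z\to\infty$. Being
  analytic, non-decreasing, and non-constant, $\sigma$ is strictly increasing.

  Let $V_n$ be the number of $c\in\F_q^n$ with $Z(c)\ge(1-\delta)n$. For $z\ge1$ we have
  $V_n\le z^{-(1-\delta)n}\,b\,\lambda(z)^n$. For the converse fix $z>z_\delta$ and choose $c$ at random with
  probability proportional to $z^{Z(c)}$. Then $\frac1n\ln\mathbb{E}\,e^{xZ(c)}$ converges to
  $\ln\lambda(ze^x)-\ln\lambda(z)$, which has derivative $\sigma(z)$ at $x=0$. By Markov's inequality, applied
  with small positive and small negative $x$, $Z(c)/n$ converges to $\sigma(z)>1-\delta$ in probability.
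  Thus $V_n\ge\frac12\lambda(z)^nz^{-(\sigma(z)+\varepsilon)n}$ for every $\varepsilon>0$ and all large $n$.
  Letting $\varepsilon\to0$ and $z\to z_\delta$ shows that the limit in (\ref{eq_gv_def}) exists and has the
  stated value.
\end{Proof}

\begin{Remark}
  \label{rem_naive}
  For $z=q$ Equation~(\ref{eq_char}) reads $\lambda-q=(q-1)\lambda^{-(b-1)/2}$. With (\ref{eq_gv}) and
  $\ln q>1-1/q$ this gives
  \[
    \RGV(\delta)>1-\delta-q^{-(b-1)/2}.
  \]
  Expand a code over $\F_{q^m}$ with relative Hamming distance $\delta$ over $\F_q$. The direct argument
  guarantees relative $b$-symbol distance $\delta$ if every window contains a complete symbol of the original
  code, i.e.\ if $2m-1\le b$. The rate guaranteed by \cite{TVZ} is then at most $1-\delta-1/(q^{m/2}-1)$.
  Since $m\le b-1$, this is less than $\RGV(\delta)$ for all $q$, $b$, and $\delta$.
\end{Remark}

For algebraic function fields we refer to \cite{St}. A function field $F/\F_q$ is assumed to have full
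constant field $\F_q$. Let $g$ be its genus and $h$ its class number. There are exactly $h$ divisor classes of
each degree, and $\dim\cL(G)\ge\deg G+1-g$ for every divisor $G$. The generating function of the effective
divisors, counted by degree, is
\begin{equation}
  \label{eq_zeta}
  \zeta(t)=\frac{L(t)}{(1-t)(1-qt)},\qquad L(t)=\prod_{i=1}^{2g}(1-\omega_it),\qquad|\omega_i|=\sqrt q.
\end{equation}
The functional equation and $L(1)=h$ give $L(1/q)=hq^{-g}$.

\begin{Definition}
  A number $\gamma>0$ is \emph{admissible} for $(q,b)$ if there are function fields $F_i/\F_q$ of genus $g_i$
  with at least $N_i$ places of degree $b$, such that $N_i\to\infty$ and $\limsup g_i/(bN_i)\le\gamma$.
\end{Definition}

If $Q$ is a square, then Hess, Stichtenoth, and Tutdere \cite[Section 4]{HST} have shown that there are towers
over $\F_q$ attaining the Drinfeld--Vl\u{a}du\c{t} bound of order $b$. This means that the number of places of
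degree $b$, divided by the genus, tends to $(\sqrt Q-1)/b$. In our notation:

\begin{Lemma}
  \label{lemma_square}
  If $Q=\ell^2$ for an integer $\ell$, then $\gamma=1/(\ell-1)$ is admissible.
\end{Lemma}

For the other cases we descend the tower of Bassa, Beelen, Garcia, and Stichtenoth from $\F_Q$ to $\F_q$.

\begin{Lemma}
  \label{lemma_nonsquare}
  Let $q=p^r$ for a prime $p$, where $r\ge3$ and $b\ge3$ are odd and $(q,b)\ne(8,3)$. Then
  \[
    \gamma=1.02\cdot\frac{p+1}{2\sqrt{pQ}}
  \]
  is admissible and satisfies $\gamma\ln Q<0.1$.
\end{Lemma}
\begin{Proof}
  Write $Q=p^{2m+1}$ and $\{j,j'\}=\{m,m+1\}$ with $p\nmid j$. Set $\Tr_s(X):=\sum_{i=0}^{s-1}X^{p^i}$. Let
  $x_1$ be transcendental and
  \begin{equation}
    \label{eq_tower}
    \Tr_j\!\left(x_{i+1}/x_i^{p^{j'}}\right)+\Tr_{j'}\!\left(x_{i+1}^{p^j}/x_i\right)=1\qquad(i\ge1).
  \end{equation}
  The following is shown in \cite[Section 3]{BBGS}. The fields $K_i:=\F_Q(x_1,\dots,x_i)$ have full constant
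  field $\F_Q$, the degrees $D_i:=[K_i:K_1]$ tend to infinity, every place $x_1=\beta$ with $\beta\in\F_Q^*$
  splits completely in $K_i$, and
  \[
    g(K_i)-1\le D_i\cdot\frac{Q-1}{2}\left(\frac1{p^m-1}+\frac1{p^{m+1}-1}\right).
  \]
  Substituting $x_{i+1}=x_i^{p^{j'}}Y$ turns (\ref{eq_tower}) into
  $\Tr_j(Y)+\Tr_{j'}\big(x_i^{Q-1}Y^{p^j}\big)=1$. Modulo $x_i$ this equation has the simple root
  $Y=1/j\in\F_p$. By Hensel's lemma we can therefore choose all $x_i$ as non-zero elements of
  $x_1\F_p[[x_1]]$. Then $F_i:=\F_q(x_1,\dots,x_i)$ is contained in $\F_q((x_1))$ and so has full constant
  field $\F_q$. Its constant field extension $K_i$ has the same genus.

  A rational place of $K_i$ above $x_1=\beta$ with $\F_q(\beta)=\F_Q$ restricts to a place of degree $b$ of
  $F_i$, and each place of degree $b$ has $b$ extensions. As $b$ is odd, there are at least $Q-2Q^{1/3}$ such
  $\beta$. So $F_i$ has at least $D_i(Q-2Q^{1/3})/b$ places of degree $b$.

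  Our assumptions give $m\ge4$, $p^m\ge81$, and $Q\ge3^9$. Hence
  \[
    \frac{Q-1}{Q-2Q^{1/3}}\cdot\frac12\left(\frac1{p^m-1}+\frac1{p^{m+1}-1}\right)
    \le\frac{729}{727}\cdot\frac{81}{80}\cdot\frac{p+1}{2p^{m+1}}<\gamma.
  \]
  Finally, $\gamma\le0.765/p^m$ and $\ln Q\le\frac94\ln p^m$ give
  $\gamma\ln Q\le0.765\cdot\frac94\cdot\frac{\ln81}{81}<0.1$.
\end{Proof}

\section{Linear codes exceeding the Gilbert--Varshamov bound}
\label{sec_main}
Let $F/\F_q$ be a function field of genus $g$ with distinct places $P_1,\dots,P_N$ of degree $b$. Set $n:=bN$
and let $a\ge0$ be an integer. By weak approximation each of the $h$ divisor classes of degree $a$ has a
representative whose support avoids all $P_j$. Fix such representatives and let $G$ be one of them, chosen
uniformly at random. For each $j$ let $\varphi_j$ be a uniformly random $\F_q$-linear bijection from the
residue field of $P_j$ to $\F_q^b$. All choices are independent. Our codes are the images of the linear maps
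\[
  \ev\colon\cL(G)\to\F_q^n,\qquad f\mapsto\big(\varphi_1(f(P_1))\,|\cdots|\,\varphi_N(f(P_N))\big).
\]
For $\theta=0$ the next lemma says that no word is much more likely to occur than in a random linear code of
dimension $a-g$. For $\theta>0$ it gives a better bound for words with many zero blocks.

\begin{Lemma}
  \label{lemma_ensemble}
  Let $\theta\ge0$ and
  \[
    w_\theta:=\frac{Q-1}{Q^{1+\theta}-1},\qquad K:=2q\cdot4^{a/n}\cdot e^{1+6g/n}.
  \]
  For every $c\in\F_q^n$, including $c=0$, the expected number of $f\in\cL(G)\setminus\{0\}$ with $\ev(f)=c$
  is at most
  \[
    Kn\cdot q^{(1+\theta)a-g-n}\cdot w_\theta^{S(c)}.
  \]
\end{Lemma}
\begin{Proof}
  Let $A_v$ be the number of effective divisors of degree $v$ whose support avoids all $P_j$, so that
  $\sum_vA_vt^v=\zeta(t)(1-t^b)^N$. We evaluate this series at $t=(1-1/n)/q$. Since
  $|1-\omega_i/q|\ge1-1/\sqrt q$, we have
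  \[
    \frac{|1-\omega_it|}{|1-\omega_i/q|}\le1+\frac1{n(\sqrt q-1)}\le1+\frac3n,
  \]
  and so $|L(t)|\le e^{6g/n}hq^{-g}$. Moreover, $(1-t)(1-qt)\ge1/(2n)$ and
  $1-t^b\le(1-1/Q)(1+1/N)$. For $0\le v\le a$ we also have $t^{-v}\le4^{a/n}q^v$. Together this gives
  \begin{equation}
    \label{eq_divisors}
    A_v\le B\,q^v\le B\,q^{(1+\theta)v}\quad(0\le v\le a),\qquad\text{where }
    B:=\frac{Kn}{q}\cdot hq^{-g}\left(1-\frac1Q\right)^{N}.
  \end{equation}

  Now let $J\subseteq\{1,\dots,N\}$ be the set of positions of the zero blocks of $c$, let $s:=|J|=S(c)$, and
  let $u:=a-bs$. If $f\neq0$ and $\ev(f)=c$, then $f(P_j)=0$ exactly for $j\in J$. The latter condition says
  that
  \[
    E:=(f)+G-\sum_{j\in J}P_j
  \]
  is an effective divisor of degree $u$ whose support avoids all $P_j$ with $j\notin J$. Let $A$ be the number
  of such divisors. Write $(1-t^b)^{-s}=\sum_{i\ge0}m_it^{bi}$, where $m_i\ge0$. By (\ref{eq_divisors}) we have
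  \[
    A=\sum_{0\le i\le u/b}m_iA_{u-bi}\le B\,q^{(1+\theta)u}\left(1-Q^{-1-\theta}\right)^{-s}
    =B\,q^{(1+\theta)a}\left(Q^{1+\theta}-1\right)^{-s}.
  \]
  This includes the case $u<0$, where $A=0$.

  The divisor $E$ determines the representative $G$, and then it determines $f$ up to a factor in $\F_q^*$.
  So the expected number of non-zero $f\in\cL(G)$ that vanish at $P_j$ exactly for $j\in J$ is $(q-1)A/h$. Fix
  $G$ and such an $f$. The blocks $\varphi_j(f(P_j))$ with $j\notin J$ are independent and uniformly
  distributed on $\F_q^b\setminus\{0\}$. Hence $\ev(f)=c$ with probability $(Q-1)^{s-N}$. The expectation in
  question is therefore $(q-1)A(Q-1)^{s-N}/h$. Inserting the bound for $A$ and using $Q^N=q^n$ completes the
  proof.
\end{Proof}

\begin{Proposition}
  \label{prop_bound}
  Let $\gamma$ be admissible for $(q,b)$. For all $\theta\ge0$, $z\ge1$, and $w\ge w_\theta$ we have
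  \begin{equation}
    \label{eq_bound}
    \alpha_q^b(\delta)\ge\frac{1-\theta\gamma+(1-\delta)\log_qz-\log_q\Lambda(z,w)}{1+\theta}.
  \end{equation}
  In particular, we may choose $w=Q^{-\theta}$.
\end{Proposition}
\begin{Proof}
  Let $R>0$ be smaller than the right hand side. Take a sequence of function fields with $n=bN\to\infty$ and
  $g\le(\gamma+o(1))n$, and set $a:=\lceil Rn\rceil+g-1$. Then $\dim\cL(G)\ge Rn$, the numbers $K$ stay
  bounded, and $(1+\theta)a-g\le(1+\theta)Rn+\theta g$.

  A word with $\wtb(c)<\delta n$ satisfies $z^{Z(c)-(1-\delta)n}\ge1$. By Lemma~\ref{lemma_ensemble} and
  (\ref{eq_trace}), the expected number of $f\in\cL(G)\setminus\{0\}$ with $\wtb(\ev(f))<\delta n$ is thus at
  most
  \[
    Kn\cdot q^{(1+\theta)Rn+\theta g-n}\cdot z^{-(1-\delta)n}\cdot b\,\Lambda(z,w)^n.
  \]
  By the choice of $R$ this tends to zero exponentially. So, with probability tending to one, $\ev$ is
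  injective and its image is an $[n,k,\ge\delta n]_q^b$ code with $k\ge Rn$. The last statement follows from
  $Q^{-\theta}(Q^{1+\theta}-1)\ge Q-1$.
\end{Proof}

\begin{Example}
  For $b=2$ the number $\Lambda(z,w)^2$ is the larger root of
  \[
    X^2-\left(z^2w+q^2-1\right)X+(q-1)^2(z-1)(zw-1).
  \]
  Consider the prime $q=241$. We have $\lambda(241)=256$ and $\sigma(241)=241/496$. For $\delta=255/496$
  Lemma~\ref{lemma_gv} gives
  \[
    \RGV(\delta)=\tfrac{241}{496}-\log_{241}\tfrac{256}{241}=0.47487\ldots
  \]
  Now take $\gamma=1/240$, $\theta=\log_Q2$, $w=1/2$, and $z=342$. Then $\Lambda^2=58281+\sqrt{57602961}$, and
  (\ref{eq_bound}) gives $\alpha_{241}^2(\delta)>0.47513$. The Singleton type bound is $0.48588\ldots$
\end{Example}

For $\theta=0$, $w=1$, and $z=z_\delta$ Proposition~\ref{prop_bound} is exactly the GV bound. So it suffices
to know the sign of one derivative.

\begin{Lemma}
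  \label{lemma_criterion}
  If $\gamma$ is admissible and
  \begin{equation}
    \label{eq_criterion}
    \frac{Q}{Q-1}\cdot(1-\delta)-\gamma>\RGV(\delta),
  \end{equation}
  then $\alpha_q^b(\delta)>\RGV(\delta)$.
\end{Lemma}
\begin{Proof}
  Let $R(\theta)$ be the right hand side of (\ref{eq_bound}) for $z=z_\delta$ and $w=w_\theta$. We have
  $w_0=1$, so that $R(0)=\RGV(\delta)$ by Lemma~\ref{lemma_gv}. The derivative of $w_\theta$ at $\theta=0$ is
  $-\frac{Q}{Q-1}\,b\ln q$. Using (\ref{eq_derivative}) and $\sigma(z_\delta)=1-\delta$ we obtain
  \[
    R'(0)=-\gamma+\frac{Q}{Q-1}\cdot(1-\delta)-\RGV(\delta)>0.
  \]
  Thus $R(\theta)>\RGV(\delta)$ for small $\theta>0$.
\end{Proof}

Next we decide when (\ref{eq_criterion}) has a solution $\delta$. For $x>1$ set
\[
  \Psi(x):=\frac{(x-1)^2}{x\ln^2x}.
\]
Since $\Psi(e^{2t})=(\sinh(t)/t)^2$, this function is increasing and larger than $1$.

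\begin{Lemma}
  \label{lemma_numerical}
  If $\gamma>1/(Q-1)$ is admissible and
  \begin{equation}
    \label{eq_numerical}
    \gamma\cdot\big((Q-1)\gamma-1\big)\cdot Q^\gamma\cdot\Psi(q^\gamma)<\Psi(q),
  \end{equation}
  then $\alpha_q^b(\delta)>\RGV(\delta)$ for all $\delta$ in a non-empty open interval.
\end{Lemma}
\begin{Proof}
  Set $\eta:=1/(Q-1)$, $z:=q^{1+\eta}$, $\mu:=q^{1+\gamma}$, and $\delta:=1-\sigma(z)$. By
  Lemma~\ref{lemma_gv} we have
  \[
    \frac{Q}{Q-1}\cdot(1-\delta)-\gamma-\RGV(\delta)=\log_q\lambda(z)-1-\gamma.
  \]
  As $\RGV$ is continuous, it suffices by Lemma~\ref{lemma_criterion} to show $\lambda(z)>\mu$. Both numbers
  exceed $z$, and $X^{b-1}(X-q)(X-z)$ is increasing for $X\ge z>q$. In view of (\ref{eq_char}) we have to show
  $\mu^{b-1}(\mu-q)(\mu-z)<(q-1)(z-1)$.

  For $s>0$ we have $q^s-1=q^{s/2}\cdot s\ln q\cdot\sqrt{\Psi(q^s)}$. This gives
  \begin{eqnarray*}
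    \mu^{b-1}(\mu-q)(\mu-z)&=&q^{1+\eta/2}\ln^2q\cdot Q^{1+\gamma}\,\gamma(\gamma-\eta)\sqrt{\Psi(q^\gamma)\Psi(q^{\gamma-\eta})},\\
    (q-1)(z-1)&=&q^{1+\eta/2}\ln^2q\cdot(1+\eta)\sqrt{\Psi(q)\Psi(q^{1+\eta})}.
  \end{eqnarray*}
  The first square root is at most $\Psi(q^\gamma)$ and the second is at least $\Psi(q)$. Since
  $Q(\gamma-\eta)/(1+\eta)=(Q-1)\gamma-1$, the claim follows from (\ref{eq_numerical}).
\end{Proof}

For $\gamma=1/(\sqrt Q-1)$ the left hand side of (\ref{eq_numerical}) tends to $1$ as $Q\to\infty$, while the
right hand side is at least $\Psi(2)=1.0406\ldots$ This margin is the reason why every field is covered.

\begin{Theorem}
  \label{thm_main}
  Let $q$ be a prime power and $b\ge b_0(q)$, where
  \begin{center}
    \begin{tabular}{|c|ccccccccc|}
      \hline
      $q$      & $2$  & $3$  & $4$ & $5$ & $7$ & $8$ & $9$ & $11$ & $\ge13$\\
      \hline
      $b_0(q)$ & $18$ & $10$ & $6$ & $6$ & $4$ & $4$ & $3$ & $4$  & $2$\\
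      \hline
    \end{tabular}
  \end{center}
  If $q$ is a prime, assume that $b$ is even. Then
  \[
    \alpha_q^b(\delta)>\RGV(\delta)
  \]
  for all $\delta$ in a non-empty open interval.
\end{Theorem}
\begin{Proof}
  We verify (\ref{eq_numerical}). In both of the following cases we have $\gamma>1/\sqrt Q>1/(Q-1)$.

  First let $Q=\ell^2$ be a square and take $\gamma=1/(\ell-1)$ from Lemma~\ref{lemma_square}. Since
  $q\le\ell$, the left hand side of (\ref{eq_numerical}) is at most
  \[
    \Phi(\ell):=\frac{\ell}{\ell-1}\cdot\ell^{2/(\ell-1)}\cdot\Psi\!\left(\ell^{1/(\ell-1)}\right).
  \]
  Each of the three factors decreases with $\ell$, while $\Psi(q)$ increases with $q$. So the following table
  settles this case.
  \begin{center}
    \begin{tabular}{lrrr}
      \hline
      $q$ & $\ell\ge$ & $\Phi(\ell)<$ & $\Psi(q)>$\\
      \hline
      $2$        & $512$ & $1.03$ & $1.04$\\
      $3$        & $243$ & $1.06$ & $1.10$\\
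      $4,5$      & $64$  & $1.16$ & $1.17$\\
      $7,8,9,11$ & $27$  & $1.34$ & $1.35$\\
      $\ge13$    & $13$  & $1.67$ & $1.68$\\
      \hline
    \end{tabular}
  \end{center}

  Now assume that $Q$ is not a square. Then $b\ge3$ is odd, $q=p^r$ for a prime $p$ and an odd $r\ge3$, and
  $(q,b)\ne(8,3)$. Take $\gamma$ from Lemma~\ref{lemma_nonsquare}. Set $t:=\frac12\ln p$ and
  $\rho:=\cosh^2t=(p+1)^2/(4p)\ge9/8$. The left hand side of (\ref{eq_numerical}) is at most
  \[
    Q\gamma^2\cdot e^{0.1}\cdot\Psi\!\left(e^{0.1}\right)\le1.02^2\rho\cdot1.106\cdot1.001<1.2\,\rho.
  \]
  On the other hand, $\sinh(3t)=(4\rho-1)\sinh t\ge(4\rho-1)t$ gives
  \[
    \Psi(q)\ge\Psi\!\left(p^3\right)\ge\frac{(4\rho-1)^2}{9}=\frac{\rho}{9}\left(16\rho-8+\frac1\rho\right)
    \ge\frac{98}{81}\,\rho>1.2\,\rho.
  \]
\end{Proof}

\section{The size and the range of the improvement}
\label{sec_size}
By the Singleton type bound no improvement can be larger than $1-\delta-\RGV(\delta)$. We show that
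Proposition~\ref{prop_bound} recovers a fraction of order at least $1/\ln^2Q$ of this difference. We need a
substitute for Equation~(\ref{eq_char}) when $w<1$. Set
\[
  \kappa:=\frac{(q-1)^2}{q^{b+1}}=\frac{\Psi(q)\ln^2q}{Q}.
\]

\begin{Lemma}
  \label{lemma_product}
  Let $\tau\ge0$, $w=e^{-\tau}$, $zw\ge1$, and $\Lambda=\Lambda(z,w)$. Then $x:=\ln(\Lambda/q)$ and
  $y:=\ln(\Lambda/z)+\tau/b$ are non-negative and
  \[
    xy\le\kappa\cdot e^{4b(x+y)}\cdot\cosh\tau.
  \]
\end{Lemma}
\begin{Proof}
  We use the numbers from Lemma~\ref{lemma_recursion} and set $\nu:=(q-1)/\Lambda^b$,
  \[
    x_i:=\ln\frac{\lambda_i}{q},\qquad y_i:=-\ln\!\left(1-\frac{\nu}{v_{i+1}}\right)=\ln\frac{\lambda_iv_{i+1}}{z_iv_i}.
  \]
  Since $z_i\ge1$, all $x_i$ and $y_i$ are non-negative. Their averages over $0\le i\le b-1$ are $x$ and $y$.
  In particular, $x_i\le bx$, $y_i\le by$, and $\nu\le(q-1)/Q$.

  We have $x_i\le(z_iv_i-v_i)/q$ and $z_iv_i\le\lambda_iv_{i+1}\le qe^{bx}v_{i+1}$. Moreover,
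  $y_i\le e^{y_i}-1=e^{y_i}\nu/v_{i+1}$. Averaging and using $e^{bx}-1/q\le(1-1/q)e^{2bx}$ gives
  \[
    x\le\frac{q-1}{q}\,e^{2bx}\cdot\frac1b\sum_{i=0}^{b-1}v_i,\qquad
    y\le\frac{q-1}{Q}\,e^{by}\cdot\frac1b\sum_{i=0}^{b-1}\frac1{v_i}.
  \]
  For $0\le j<i\le b-1$ we have
  \[
    \ln\frac{v_i}{v_j}=\sum_{s=j}^{i-1}\left(\ln\frac zq-x_s+y_s\right),\qquad\text{where }\ln\frac zq=\frac\tau b+x-y.
  \]
  So $|\ln(v_i/v_j)|\le\tau+2b(x+y)$, and therefore
  \[
    \frac1{b^2}\sum_{i,j}\frac{v_i}{v_j}=\frac1{b^2}\sum_{i,j}\cosh\!\left(\ln\frac{v_i}{v_j}\right)
    \le e^{2b(x+y)}\cosh\tau.
  \]
  Multiplying the bounds for $x$ and $y$ yields the statement.
\end{Proof}

\begin{Theorem}
  \label{thm_size}
  Fix $0<\varepsilon<1/2$. For $\varepsilon\le\delta\le1-\varepsilon$ set
  $\Gamma:=2\sqrt{\delta(1-\delta)\Psi(q)/Q}$. For $Q\to\infty$ we have
  $1-\delta-\RGV(\delta)=(1+o(1))\,\Gamma$, uniformly in $q$, $b$, and $\delta$. If $Q$ is sufficiently large
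  in terms of $\varepsilon$ and $(1-\varepsilon)\Gamma$ is admissible for $(q,b)$, then
  \begin{equation}
    \label{eq_size}
    \alpha_q^b(\delta)\ge\RGV(\delta)+\frac{\varepsilon^2}{3\ln^2Q}\cdot\big(1-\delta-\RGV(\delta)\big).
  \end{equation}
\end{Theorem}
\begin{Proof}
  We assume that $Q$ is large, and all implied constants depend on $\varepsilon$ only. Note that
  $\sqrt\kappa\le q^{-(b-1)/2}\le Q^{-1/4}$. Since $b\le\log_2Q$, the number $\xi:=bQ^{-1/4}$ satisfies
  $\xi=o(1/\ln^2Q)$. Set $x^*:=\sqrt{\kappa(1-\delta)/\delta}$ and $y^*:=\sqrt{\kappa\delta/(1-\delta)}$. Both
  are $O(Q^{-1/4})$ and
  \begin{equation}
    \label{eq_star}
    x^*y^*=\kappa,\qquad\delta x^*+(1-\delta)y^*=\Gamma\ln q=\frac{2\kappa}{x^*+y^*}.
  \end{equation}
  In the notation of Lemma~\ref{lemma_product} we have the identity
  \begin{equation}
    \label{eq_identity}
    1+(1-\delta)\log_qz-\log_q\Lambda=(1-\delta)\left(1+\frac{\tau}{\ln Q}\right)-\frac{\delta x+(1-\delta)y}{\ln q}.
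  \end{equation}

  First we show
  \begin{equation}
    \label{eq_gap_lower}
    1-\delta-\RGV(\delta)\ge\Gamma\cdot(1-O(\xi)).
  \end{equation}
  Take $\tau=0$ and $z=z_\delta$. By Lemma~\ref{lemma_gv} and (\ref{eq_identity}) the left hand side equals
  $(\delta x+(1-\delta)y)/\ln q$. We may assume that it is at most $\Gamma$. Then $x,y=O(Q^{-1/4})$. From
  $\lambda=qe^x$, $z=qe^{x-y}$, and (\ref{eq_char}) we obtain
  \[
    xy\ge\left(1-\frac q\lambda\right)\left(1-\frac z\lambda\right)=\frac{(q-1)(z-1)}{\lambda^{b+1}}\ge\kappa\cdot(1-O(\xi)).
  \]
  Now $\delta x+(1-\delta)y\ge2\sqrt{\delta(1-\delta)xy}$ gives (\ref{eq_gap_lower}).

  Next, for $0\le\tau\le1/2$ take $w=e^{-\tau}$ and $z=q\exp(x^*-y^*+\tau/b)$, so that $zw>1$. Then
  $x-y=x^*-y^*$. So $x=x^*+\Delta$ and $y=y^*+\Delta$ for a continuous function $\Delta=\Delta(\tau)$. We claim
  that $\Delta<2\sqrt\kappa$ on $[0,1/2]$. For $\tau=0$ this follows from (\ref{eq_char}), since
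  \[
    xy\le\frac{(\lambda-q)(\lambda-z)}{qz}\le\frac{q-1}{Q}\le2\kappa.
  \]
  If $\Delta(\tau)=2\sqrt\kappa$ for some $\tau$, then $b(x+y)=O(\xi)$, and Lemma~\ref{lemma_product} gives the
  contradiction $4\kappa\le xy\le\kappa(1+O(\xi))\cosh\frac12$. The claim follows by continuity.

  Thus $b(x+y)=O(\xi)$ for all $0\le\tau\le1/2$, and Lemma~\ref{lemma_product} gives
  \[
    \kappa+\Delta\cdot(x^*+y^*)\le xy\le\kappa\cdot\left(1+\tau^2+O(\xi)\right).
  \]
  With (\ref{eq_star}) we conclude
  \begin{equation}
    \label{eq_gap_upper}
    \frac{\delta x+(1-\delta)y}{\ln q}=\Gamma+\frac{\Delta}{\ln q}\le\Gamma\cdot\left(1+\frac{\tau^2}{2}+O(\xi)\right).
  \end{equation}
  The case $\tau=0$, together with (\ref{eq_gv}), (\ref{eq_identity}), and (\ref{eq_gap_lower}), shows
  $1-\delta-\RGV(\delta)=\Gamma\cdot(1+O(\xi))$. This is the first statement.

  Finally we apply Proposition~\ref{prop_bound} with $\gamma=(1-\varepsilon)\Gamma$,
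  $\theta=\varepsilon/\ln^2Q$, and the above $z$ and $w$ for $\tau=\theta\ln Q$. By (\ref{eq_identity}) and
  (\ref{eq_gap_upper}) we have
  \begin{eqnarray*}
    (1+\theta)\left(1-\delta-\alpha_q^b(\delta)\right)
    &\le&\theta(1-\varepsilon)\Gamma+\Gamma\cdot\left(1+\frac{\tau^2}{2}+O(\xi)\right)\\
    &=&\Gamma\cdot\left(1+\theta-\frac{\varepsilon^2}{2\ln^2Q}+O(\xi)\right).
  \end{eqnarray*}
  Hence $\alpha_q^b(\delta)-\RGV(\delta)\ge\left(\frac12-o(1)\right)\varepsilon^2\,\Gamma/\ln^2Q$, which implies
  (\ref{eq_size}).
\end{Proof}

\begin{Corollary}
  $\,$
  \begin{itemize}
    \item[(a)] For each $0<\varepsilon<1/2$ there is a $q_0$ such that (\ref{eq_size}) holds for all prime
    powers $q\ge q_0$, all $\varepsilon\le\delta\le1-\varepsilon$, and all $b\ge2$, where $b$ is even if $q$ is
    a prime.
    \item[(b)] For $q=2$, all sufficiently large even $b$, and all $0.41\le\delta\le0.59$,
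    Inequality~(\ref{eq_size}) holds with $\varepsilon=10^{-3}$.
  \end{itemize}
\end{Corollary}
\begin{Proof}
  In (a), Lemma~\ref{lemma_square} and Lemma~\ref{lemma_nonsquare} show that $2q^{1/6}/\sqrt Q$ is admissible.
  Since $\sqrt{\Psi(q)}/q^{1/6}\to\infty$, this is less than $(1-\varepsilon)\Gamma$ for large $q$. In (b) we
  have $Q\Gamma^2\ge4\cdot0.41\cdot0.59\cdot1.04>1.006$, so that $(1-\varepsilon)\Gamma>1/(\sqrt Q-1)$ for
  large $b$.
\end{Proof}

\section{Conclusion}
\label{sec_conclusion}
By Theorem~\ref{thm_main}, random linear codes do not have the best asymptotic rate in the $b$-symbol metric
for all but finitely many pairs $(q,b)$ in which $b$ is even or $q$ is not a prime. The gain in rate is small,
and Theorem~\ref{thm_size} bounds it from below. Our codes are obtained by a random choice, for an infinite
sequence of lengths given by the towers. We have no explicit construction.

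Two cases remain open. The first is that of the small parameters, most notably the binary symbol-pair metric.
The second is that of a prime $q$ and odd $b$. By Lemma~\ref{lemma_numerical} it would follow for large $Q$ if
$(1+o(1))/\sqrt Q$ were known to be admissible for non-square $Q$. It would also be interesting to know whether
$1-\delta-\alpha_q^b(\delta)$ has smaller order than $q^{-b/2}$ for fixed $q$ and $\delta$ as $b\to\infty$.

\end{document}
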